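\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\newcommand{\Proba}{\mathbb{P}}
\newcommand{\Expect}{\mathbb{E}}
\newcommand{\Nb}[1]{\mathcal{N}(#1)}
\newcommand{\NbI}[1]{\mathcal{N}_1(#1)}
\newcommand{\Weak}[1]{\mathcal{C}_{#1}^{\mathrm{weak}}}
\newcommand{\Strong}[1]{\mathcal{C}_{#1}^{\mathrm{strong}}}
\newcommand{\Dom}[1]{\mathcal{P}_{dom}^{#1}}
\newcommand{\UDom}[1]{\mathcal{P}_{udom}^{#1}}
\newcommand{\Sh}[1]{\mathring{\mathcal{P}}_{sh}^{#1}}
\newcommand{\gest}{\stackrel{st}{\ge}}

\title{Shearer's inequality and domination of product measures:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
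\maketitle

\begin{abstract}
Let $G=(V,E)$ be a locally finite graph and $\vec p\in[0,1]^V$. Temmel proved that the Bernoulli random fields with dependency graph $G$ and marginals $\vec p$ all dominate a non-trivial product field iff $\vec p$ satisfies Shearer's condition, and that one product field then serves for all of them. We give a short, self-contained proof. Domination follows from Shearer's lower bound on the probability of seeing only ones by a union bound, with no thinning and no sequential coupling. We also recover Temmel's explicit dominated vector, with the same constants, by applying Shearer's inequality to a field in which some coordinates have been flipped.
\end{abstract}

\paragraph{Keywords:} stochastic domination, Shearer's measure, Lov\'asz Local Lemma, dependency graph, product measure.

\paragraph{MSC 2020:} 60E15 (primary), 60G60, 05D40.

\tableofcontents

\section{Introduction}

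Renormalisation arguments in percolation produce Bernoulli random fields (BRFs) whose dependencies are confined to the edges of a graph. To apply results about independent sites to such a field, one bounds it stochastically from below by a Bernoulli product field (BPF). The problem is to decide for which marginals this is always possible.

Liggett, Schonmann \& Stacey \cite{LSS} gave a sufficient condition on graphs of bounded degree and found the exact threshold for $k$-dependent fields on $\mathbb{Z}$. Temmel \cite{Temmel} solved the problem for all locally finite graphs and inhomogeneous marginals. The answer is Shearer's optimal condition \cite{Shearer} for the Lov\'asz Local Lemma \cite{EL}, which Scott \& Sokal \cite{SS} had related to the hard-core lattice gas.

The domination proofs in \cite{LSS} and \cite{Temmel} have a common plan. The field is thinned by independent noise, as in Antal \& Pisztora \cite{AP}. An induction, modelled on that of the Local Lemma but with separate estimates for zeros and ones, bounds the probability of a one given an arbitrary configuration elsewhere. A sequential coupling concludes. Temmel combines this with a special ordering of the vertices and a different argument for finite graphs. We know of no other proof of his theorem.

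We show that the theorem needs no induction beyond Shearer's own. It rests on one observation (lemma \ref{lem:last}): a field $Y$ dominates a field $X$ as soon as, for every $n$, it is at least as likely that $Y$ begins with $n$ ones as that $X$ has a one in position $n$ or later. Shearer's inequality bounds the first probability from below, and a union bound makes the second one as small as we like. The thinning, the conditioning on zeros, the special ordering and the distinction between finite and infinite graphs all drop out.

Temmel also gives an explicit dominated vector, which is constant when the graph is connected and the marginals are constant. We prove this second result too. Here we keep his thinning and ordering, and replace his main induction by another observation (proposition \ref{prop:flip}): the zeros of the thinned field can be read as ones of a new field in the same dependency class, to which Shearer's inequality applies unchanged. These two observations are our contribution. The other ingredients are known; we credit and prove each of them where it appears.

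Section \ref{sec:setup} fixes the notation and section \ref{sec:shearer} proves the two facts we need about Shearer's measure. The theorems are stated in section \ref{sec:results} and proved in section \ref{sec:proofs}. Section \ref{sec:homogeneous} specialises them to constant marginals.

\section{Setup and the domination problem}
\label{sec:setup}

Throughout, $G=(V,E)$ is a locally finite graph, $G(W)$ is the subgraph induced by $W$, $\Nb{v}$ is the set of neighbours of $v$, and $\NbI{v}:=\Nb{v}\cup\{v\}$. We abbreviate $W\cup\{v\}$ to $W+v$ and $\{1,\dots,n\}$ to $[n]$. Given $\vec p\in[0,1]^V$, we put $q_v:=1-p_v$.

A \emph{BRF} is a random element $Y$ of $\{0,1\}^V$, and $Y_W$ is its restriction to $W$. A \emph{BPF} is a BRF with independent coordinates. Its law is written $\Pi_{\vec c}$, where $c_v$ is the probability of a one at $v$. It is \emph{non-trivial} if $c_v>0$ for every $v$.

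We say that $Y$ \emph{dominates} $X$, and write $Y\gest X$, if $\Expect f(Y)\ge\Expect f(X)$ for all continuous increasing $f$. Equivalently,
\begin{equation}\label{eq:upsets}
\Proba(Y\in A)\ge\Proba(X\in A)
\end{equation}
for every up-set (increasing event) $A$ depending on finitely many coordinates. Indeed, $f$ is a uniform limit of increasing functions of finitely many coordinates, and each of these is a constant plus a non-negative combination of indicators of such up-sets. In particular, domination can be checked on finite subsets of $V$.

The \emph{weak dependency class} $\Weak{G}(\vec p)$ consists of the BRFs $Y$ with
\begin{equation}\label{eq:weak}
\forall\, v\in V:\quad \Proba(Y_v=0\mid Y_{V\setminus\NbI{v}})\le q_v\quad\text{almost surely.}
\end{equation}
The \emph{strong dependency class} $\Strong{G}(\vec p)$ consists of the BRFs $Y$ such that $\Proba(Y_v=1)=p_v$ for all $v$, and $Y_{W_1}$ and $Y_{W_2}$ are independent whenever $W_1$ and $W_2$ are disjoint and joined by no edge. It is contained in the weak class. For either class $C$, the task is to identify
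\begin{align*}
\Dom{C}&:=\{\vec p:\text{ each }Y\in C(\vec p)\text{ dominates some non-trivial BPF}\},\\
\UDom{C}&:=\{\vec p:\text{ some non-trivial BPF is dominated by all }Y\in C(\vec p)\}.
\end{align*}

\section{Two facts about Shearer's measure}
\label{sec:shearer}

For finite $W\subseteq V$, the \emph{critical function} of $G(W)$ is
\[
\Xi(W)=\Xi_{\vec p}(W):=\sum_{\substack{T\subseteq W\\ T\text{ independent}}}\ \prod_{v\in T}(-q_v),
\]
where a set of vertices is independent if it spans no edge. \emph{Shearer's condition} is membership of
\[
\Sh{G}:=\{\vec p\in[0,1]^V:\ \Xi_{\vec p}(W)>0\text{ for all finite }W\subseteq V\}.
\]
Splitting the sum according to whether $v\in T$ gives the \emph{fundamental identity}
\begin{equation}\label{eq:fundamental}
\Xi(W+v)=\Xi(W)-q_v\,\Xi(W\setminus\Nb{v})\qquad(v\notin W).
\end{equation}
So if $\Xi$ is non-negative on all finite sets, then it is non-increasing and at most $\Xi(\emptyset)=1$.

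Both lemmas below are due to Shearer \cite{Shearer}. The first is \emph{Shearer's inequality}. Its proof is his induction, essentially as presented by Harvey \& Vondr\'ak \cite[section 2]{HV}.

\begin{Lem}\label{lem:shearer}
Let $\vec p\in\Sh{G}$ and $Y\in\Weak{G}(\vec p)$. For finite $W\subseteq V$ and $v\notin W$,
\begin{subequations}
\begin{gather}
\Proba(Y_W=\vec 1)\ge\Xi(W),\label{eq:shearer}\\
\Proba(Y_v=1\mid Y_W=\vec 1)\ge\Xi(W+v)/\Xi(W).\label{eq:shearerRatio}
\end{gather}
\end{subequations}
\end{Lem}

\begin{proof}
Put $R(W):=\Proba(Y_W=\vec 1)/\Xi(W)$. Since $R(\emptyset)=1$, both claims follow from $R(W+v)\ge R(W)$, which we prove by induction on $|W|$. Let $M:=W\setminus\Nb{v}$. Then $R(M)\le R(W)$, trivially if $M=W$ and by the induction hypothesis otherwise. By \eqref{eq:weak} and \eqref{eq:fundamental},
\begin{align*}
\Proba(Y_{W+v}=\vec 1)&\ge\Proba(Y_W=\vec 1)-\Proba(Y_v=0,\,Y_M=\vec 1)\\
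&\ge R(W)\,\Xi(W)-q_vR(M)\,\Xi(M)\ \ge\ R(W)\,\Xi(W+v).\qedhere
\end{align*}
\end{proof}

The second lemma constructs \emph{Shearer's measure}, which attains the bound.

\begin{Lem}\label{lem:measure}
Let $G$ be finite, with $\Xi(W)\ge0$ for all $W\subseteq V$. Then there is a $Y\in\Strong{G}(\vec p)$ with $\Proba(Y=\vec 1)=\Xi(V)$.
\end{Lem}

\begin{proof}
Let $z(S):=\prod_{v\in S}q_v$ if $S$ is independent and $z(S):=0$ otherwise. Give the configuration whose set of zeros is $S$ the mass
\[
\sum_{T\supseteq S}(-1)^{|T\setminus S|}z(T)=z(S)\ \Xi\Big(V\setminus\bigcup_{v\in S}\NbI{v}\Big)\ge0 .
\]
Thus $\vec 1$ has mass $\Xi(V)$. By M\"obius inversion, the event $\{Y_S=\vec 0\}$ has mass $z(S)$. Taking $S=\emptyset$ and $S=\{v\}$ shows that we have a probability measure with marginals $\vec p$. If $W_1$ and $W_2$ are disjoint and joined by no edge, then $z(S_1\cup S_2)=z(S_1)z(S_2)$ for all $S_i\subseteq W_i$. The events $\{Y_{S_i}=\vec 0\}$ form a $\pi$-system generating $\sigma(Y_{W_i})$, so $Y_{W_1}$ and $Y_{W_2}$ are independent.
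\end{proof}

\section{Main results and discussion}
\label{sec:results}

The main theorem is the following characterisation.

\begin{Thm}[{Temmel \cite[theorem 2]{Temmel}}]\label{thm:main}
If $G$ is locally finite, then
\begin{equation}\label{eq:main}
\Dom{\Weak{G}}=\UDom{\Weak{G}}=\Dom{\Strong{G}}=\UDom{\Strong{G}}=\Sh{G}.
\end{equation}
\end{Thm}

When the vertices are numbered $1,2,\dots$ in any order, our proof yields the dominated vector $c_n=2^{-n}\,\Xi([n])$. Its entries tend to zero, while applications to percolation call for entries bounded away from zero. For this reason we also prove the explicit bound that accompanies theorem \ref{thm:main} in \cite{Temmel}.

\begin{Thm}[{Temmel \cite[theorem 3]{Temmel}}]\label{thm:vector}
Let $\vec p\in\Sh{G}$. If $p_v<1$, let $K_v$ be the vertex set of the component of $v$ in $G(\{u:p_u<1\})$. Put
\[
c_v:=\begin{cases}
1&\text{if }p_v=1,\\
1-(1-\Xi(K_v))^{1/|K_v|}&\text{if $p_v<1$ and $K_v$ is finite,}\\
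q_v\min\{q_w:w\in\Nb{v}\cap K_v\}&\text{if $p_v<1$ and $K_v$ is infinite.}
\end{cases}
\]
Then $\Pi_{\vec c}$ is non-trivial and is dominated by every $Y\in\Weak{G}(\vec p)$.
\end{Thm}

The two theorems use different amounts of information about $Y$. For countable $V$, our proof of theorem \ref{thm:main} does not use local finiteness, and it uses \eqref{eq:weak} only through the \emph{lopsided} condition
\begin{equation}\label{eq:lopsided}
\Proba(Y_v=0,\,Y_M=\vec 1)\le q_v\,\Proba(Y_M=\vec 1)\quad\text{for finite }M\subseteq V\setminus\NbI{v}.
\end{equation}
Hence \eqref{eq:main} extends to all countable graphs and to the larger class defined by \eqref{eq:lopsided}. Theorem \ref{thm:vector} does not extend to that class. For example, the field equal to $\vec 1$ with probability $p<1$ and to $\vec 0$ otherwise satisfies \eqref{eq:lopsided} on every graph, and it dominates $\Pi_{\vec c}$ only if $\prod_v(1-c_v)\ge 1-p$. This forces $\vec c$ to be summable.

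\section{Proofs}
\label{sec:proofs}

By their definitions, the first four sets in \eqref{eq:main} all contain $\UDom{\Weak{G}}$ and are contained in $\Dom{\Strong{G}}$. Theorem \ref{thm:main} therefore amounts to
\[
\Dom{\Strong{G}}\subseteq\Sh{G}\subseteq\UDom{\Weak{G}}.
\]
These inclusions are proved in sections \ref{sec:nondomination} and \ref{sec:domination}. Section \ref{sec:vector} proves theorem \ref{thm:vector} and plays no part in theorem \ref{thm:main}.

\subsection{Criteria for stochastic domination}
\label{sec:tools}

The first criterion is the key to theorem \ref{thm:main}. It refines the comparison of $\Proba(X\ne\vec 0)$ with $\Proba(Y=\vec 1)$ that Temmel makes on finite graphs \cite[proposition 16]{Temmel}.

\begin{Lem}\label{lem:last}
Let $X$ and $Y$ be BRFs on $V=[N]$ or $V=\{1,2,\dots\}$. If
\[
\forall\, n\in V:\quad\Proba(X_k=1\text{ for some }k\ge n)\le\Proba(Y_{[n]}=\vec 1),
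\]
then $Y\gest X$.
\end{Lem}

\begin{proof}
Let $A$ be an up-set depending on finitely many coordinates. In proving \eqref{eq:upsets} we may assume that $A\neq\emptyset$ and $\vec 0\notin A$. Then there is a least $n\ge1$ such that $A$ contains the configuration with ones exactly on $[n]$. By minimality, every configuration in $A$ has a one at some $k\ge n$. Therefore
\[
\Proba(X\in A)\le\Proba(X_k=1\text{ for some }k\ge n)\le\Proba(Y_{[n]}=\vec 1)\le\Proba(Y\in A).\qedhere
\]
\end{proof}

The second criterion is standard; for blocks of size one, see Russo \cite[lemma 1]{Russo}. It is used for theorem \ref{thm:vector}. Theorem \ref{thm:main} needs it only if $G$ has uncountably many components.

\begin{Lem}\label{lem:blocks}
\textup{(a)} Let a finite set $W$ be partitioned into blocks $B_1,\dots,B_m$. Suppose that each $Y_{B_i}$ dominates $\Pi_{\vec c}$ on $B_i$, conditionally on any value of $Y_{B_1\cup\dots\cup B_{i-1}}$ of positive probability. Then $Y_W$ dominates $\Pi_{\vec c}$ on $W$.

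\textup{(b)} Suppose that, for every component $K$ of $G$, all members of $\Weak{G(K)}(\vec p)$ dominate $\Pi_{\vec c}$ on $K$. Then all members of $\Weak{G}(\vec p)$ dominate $\Pi_{\vec c}$.
\end{Lem}

\begin{proof}
(a) Take $X\sim\Pi_{\vec c}$ independent of $Y$, and replace $Y_{B_i}$ by $X_{B_i}$ for $i=m,\dots,1$ in turn. Conditioning on the current values outside $B_i$ shows that no replacement increases the probability of an up-set.

(b) Let $Y\in\Weak{G}(\vec p)$. By \eqref{eq:weak}, the field $Y_K$ lies in $\Weak{G(K)}(\vec p)$ even after conditioning on finitely many coordinates outside $K$. Apply (a) to each finite $W$, partitioned by the components of $G$.
\end{proof}

\subsection{Nondomination}
\label{sec:nondomination}

This direction uses Shearer's example in the same way as \cite[section 2]{LSS} and \cite[section 5.2]{Temmel}.

\begin{Prop}\label{prop:nondomination}
If $\vec p\notin\Sh{G}$, then some $Y\in\Strong{G}(\vec p)$ has $\Proba(Y_U=\vec 1)=0$ for a finite set $U$. This $Y$ dominates no non-trivial BPF.
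\end{Prop}

\begin{proof}
Take a finite $W$ with $\Xi_{\vec p}(W)\le0$. As $\vec r$ moves along the segment from $\vec 1$ to $\vec p$, the continuous function $\min_{U\subseteq W}\Xi_{\vec r}(U)$ goes from $1$ to a non-positive value. Fix an $\vec r$ at which it vanishes and a $U$ attaining the minimum. Lemma \ref{lem:measure} gives a $Y'\in\Strong{G(U)}(\vec r)$ with $\Proba(Y'=\vec 1)=0$.

Since $\vec p\le\vec r$, there is an $\vec x\in[0,1]^V$ with $x_vr_v=p_v$ on $U$ and $x_v=p_v$ elsewhere. Take $X\sim\Pi_{\vec x}$ independent of $Y'$, and put $Y_v:=X_vY'_v$ on $U$ and $Y_v:=X_v$ elsewhere. Then $Y\in\Strong{G}(\vec p)$ and $\Proba(Y_U=\vec 1)=0$. A non-trivial BPF gives this up-set positive probability.
\end{proof}

\begin{Rem}
In \cite{Temmel}, the set $\Sh{G}$ is described through all finite subgraphs, induced or not. This gives the same set. Suppose that a subgraph $H$ with finite vertex set $W$ has a non-positive critical function. Proposition \ref{prop:nondomination}, applied to $H$, yields a $Y\in\Strong{H}(\vec p)\subseteq\Weak{G(W)}(\vec p)$ with $\Proba(Y_W=\vec 1)=0$. By \eqref{eq:shearer}, our form of Shearer's condition then fails on $G(W)$.
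\end{Rem}

\subsection{Domination}
\label{sec:domination}

\begin{Prop}\label{prop:domination}
If $\vec p\in\Sh{G}$, then all $Y\in\Weak{G}(\vec p)$ dominate a common non-trivial BPF.
\end{Prop}

\begin{proof}
Suppose first that $V$ is finite or countable, and number its elements $1,2,\dots$. Put $c_k:=2^{-k}\,\Xi([k])>0$ and let $X\sim\Pi_{\vec c}$. For every $Y\in\Weak{G}(\vec p)$ and $n\in V$, the union bound and \eqref{eq:shearer} give
\[
\Proba(X_k=1\text{ for some }k\ge n)\le\sum_{k\ge n}c_k\le\sum_{k\ge n}2^{-k}\,\Proba(Y_{[k]}=\vec 1)\le\Proba(Y_{[n]}=\vec 1).
\]
Hence $Y\gest X$ by lemma \ref{lem:last}. The components of a locally finite graph are at most countable, so lemma \ref{lem:blocks}(b) covers uncountable $V$.
\end{proof}

This completes the proof of theorem \ref{thm:main}.

\subsection{The explicit dominated vector}
\label{sec:vector}

The next estimate is the core of Temmel's proof \cite[proposition 18]{Temmel}, where it is obtained by an induction extending \cite[proposition 1.2]{LSS}. We show that it is an instance of \eqref{eq:shearerRatio}. After thinning with parameter $\vec q$, a \emph{one} at $u$ has conditional probability at most $q_u$. This is exactly what \eqref{eq:weak} demands of a \emph{zero}, so the two symbols may be exchanged at $u$.

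\begin{Prop}\label{prop:flip}
Let $\vec p\in\Sh{G}$ and $Y\in\Weak{G}(\vec p)$. Take $X\sim\Pi_{\vec q}$ independent of $Y$ and put $Z_u:=X_uY_u$. If $W$ is finite, $v\notin W$ and $\Proba(Z_W=\vec s)>0$, then
\[
\Proba(Z_v=1\mid Z_W=\vec s)\ge q_v\,\Xi(W+v)/\Xi(W).
\]
\end{Prop}

\begin{proof}
Let $B:=\{u\in W:s_u=0\}$ and define
\[
Y'_u:=1-Z_u\quad(u\in B),\qquad Y'_u:=Y_u\quad(u\notin B).
\]
The event $Y'_u=0$ forces $X_u=1$ if $u\in B$, and $Y_u=0$ if $u\notin B$. In both cases it has probability at most $q_u$ given the pairs $(X_w,Y_w)$ with $w\notin\NbI{u}$. These pairs determine $Y'$ outside $\NbI{u}$, so $Y'\in\Weak{G}(\vec p)$.

Now $\{Z_W=\vec s\}=\{Y'_W=\vec 1,\ X_{W\setminus B}=\vec 1\}$ and $Z_v=X_vY'_v$. As the product field $X_{V\setminus B}$ is independent of $Y'$,
\[
\Proba(Z_v=1\mid Z_W=\vec s)=q_v\,\Proba(Y'_v=1\mid Y'_W=\vec 1).
\]
Apply \eqref{eq:shearerRatio} to $Y'$.
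\end{proof}

The remaining steps follow Temmel \cite[propositions 14, 16 and 17]{Temmel}, who calls the vertex $w$ in \eqref{eq:escape} below an \emph{escape}.

\begin{proof}[Proof of theorem \ref{thm:vector}]
All $c_v$ are positive, by Shearer's condition and local finiteness. If $p_v=1$, then $Y_v=1$ almost surely, so we may delete all such vertices. By lemma \ref{lem:blocks}(b) we may then assume that $G$ is connected.

If $G$ is finite, then $X\sim\Pi_{\vec c}$ has $\Proba(X\ne\vec 0)=\Xi(V)\le\Proba(Y=\vec 1)$ by \eqref{eq:shearer}, and lemma \ref{lem:last} applies.

Let $G$ be infinite. For adjacent vertices $v,w$ outside a finite set $U$, the identity \eqref{eq:fundamental} and the monotonicity of $\Xi$ give
\begin{equation}\label{eq:escape}
\Xi(U+v)=\Xi(U+v+w)+q_w\,\Xi(U\setminus\Nb{w})\ge q_w\,\Xi(U).
\end{equation}
Given a finite $W$, fix a vertex $o\notin W$ and list $W$ as $v_1,\dots,v_n$ in order of non-increasing distance from $o$. Each $v_i$ has a neighbour $w_i$ that is strictly closer to $o$, and therefore lies outside $U_i:=\{v_1,\dots,v_{i-1}\}$. By proposition \ref{prop:flip} and \eqref{eq:escape},
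\[
\Proba(Z_{v_i}=1\mid Z_{U_i})\ge q_{v_i}q_{w_i}\ge c_{v_i}\quad\text{almost surely.}
\]
Lemma \ref{lem:blocks}(a), with blocks $\{v_i\}$, shows that $Z_W$ dominates $\Pi_{\vec c}$ on $W$. Since $W$ is arbitrary and $Y\ge Z$, we obtain $Y\gest\Pi_{\vec c}$.
\end{proof}

\section{The homogeneous case}
\label{sec:homogeneous}

Let $G$ be connected and $\vec p=p\vec 1$. The vector of theorem \ref{thm:vector} is then constant. Together with proposition \ref{prop:nondomination}, this shows that Shearer's condition also characterises domination of an i.i.d.\ field of positive density, for both classes, uniformly or not.

The jump at the critical value found in \cite{Temmel} follows as well. Let $G$ be infinite and connected, let $p_{sh}:=\inf\{p:p\vec 1\in\Sh{G}\}$, and suppose that $q_{sh}:=1-p_{sh}>0$. At $p_{sh}$ the critical function is non-negative by continuity, which is all that \eqref{eq:escape} requires. Applying \eqref{eq:escape} along the ordering above gives $\Xi(W)\ge q_{sh}^{|W|}>0$ for all finite $W$, so $p_{sh}\vec 1\in\Sh{G}$. The weak class shrinks as $p$ grows. Hence, for every $p\ge p_{sh}$, each member of $\Weak{G}(p\vec 1)$ dominates the i.i.d.\ field of density $q_{sh}^2$. For $p<p_{sh}$, some member of $\Strong{G}(p\vec 1)$ dominates no non-trivial BPF at all.

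\end{document}
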